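\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,tikz}

\newcommand{\kk}{\Bbbk}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\NW}{\mathrm{NW}}
\newcommand{\SE}{\mathrm{SE}}
\newcommand{\NE}{\mathrm{NE}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Why do six patterns detect lci Schubert varieties?]
{Why do six patterns detect the local complete intersection
Schubert varieties?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of \'Ulfarsson and Woo that a
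Schubert variety for $\mathrm{GL}_n$ is a local complete intersection
(lci) exactly when its permutation avoids six patterns.  For
sufficiency, we write a minimal set of equations at the identity in
terms of a unitriangular matrix and its inverse.  For necessity, a
torus action shows that the lci property passes from a permutation to
its patterns, so that only the six patterns themselves need to be
examined.  No interval patterns or mesh patterns are used.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The aim of this paper is to simplify the classification of the Schubert
varieties that are local complete intersections.

Fix an algebraically closed field $\kk$, for instance $\mathbb{C}$.
Write $G=\mathrm{GL}_n(\kk)$, and let $B$ consist of its upper
triangular elements.  The {\bf flag variety} $G/B$ parametrizes complete
flags in $\kk^n$, and each $w\in S_n$ determines a {\bf Schubert variety}
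$X_w=\overline{BwB/B}$ in it.  A subvariety of codimension $c$ in a
smooth variety is a {\bf local complete intersection} ({\bf lci}) if its
ideal can be generated by $c$ elements near each point.

Lakshmibai and Sandhya~\cite{LS} found that smoothness of $X_w$ is
detected by the two patterns $3412$ and $4231$.  Woo and Yong~\cite{WYGor}
determined when $X_w$ is Gorenstein, and there ordinary patterns do not
suffice.  The lci property lies between these two, and \'Ulfarsson and
Woo~\cite{UW} proved the following.

\begin{theorem}\label{thm:main}
For $w\in S_n$, the variety $X_w$ is lci exactly when none of
\begin{equation}\label{eq:six}
53241,\quad 52341,\quad 52431,\quad 35142,\quad 42513,\quad 351624
\end{equation}
occurs as a pattern in $w$.
\end{theorem}

The proof of sufficiency in~\cite{UW} sorts the boxes of Fulton's
essential set into types, modifies $w$ according to these types until it
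is defined by inclusions in the sense of Gasharov and Reiner~\cite{GR},
and discards redundant minors by several inductions on Laplace
expansions.  The proof of necessity exhibits two infinite families and
eleven further examples of non-lci Bruhat intervals.  A case analysis with
mesh patterns then finds one of these intervals in every permutation
containing a pattern from~\eqref{eq:six}.

For sufficiency we keep the plan of~\cite{UW}: count equations at the
identity, treat the inclusions first, and add one minor for each remaining
rank condition.  Those minors are also theirs.  The difference is that we
express the inclusions by the vanishing of single entries of a matrix $g$
and of its inverse $h$.  Every redundancy we need is then read off from
$gh=hg=1$.  We compare the number of equations directly with the number
of noninversions of $w$, so no types and no auxiliary permutation appear.

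For necessity we show that, if $X_w$ is lci and $w$ contains $v$, then
$X_v$ is lci.  We realize $X_v$ as a component of the fixed locus of a
torus acting on $X_w$, using the pattern map of Bergeron and
Sottile~\cite{BS} and Billey and Braden~\cite{BB}.  This route is raised
in~\cite[Section 7]{UW} and left open there, because it seems to require
that fixed loci in lci varieties be lci.  That is false in general, but
it is true for an irreducible connected component that contains a smooth
point of the variety.  The idea of taking the weight zero part of the
equations along a fixed locus is borrowed from the virtual localization of
Graber and Pandharipande~\cite{GP}.

Apart from the basic description of Schubert varieties, the one fact about
them that we quote is Fulton's theorem on their ideals, on which~\cite{UW}
also rests.  We know of no earlier proof of Theorem~\ref{thm:main} other
than the original.  The special case of matrix Schubert varieties was
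treated by Hsiao~\cite{Hsiao} and again by Gao and Yong~\cite{GY}.  Besson
and Liang~\cite{BL} have recently used torus-fixed subschemes in studying
the lci property for affine Schubert varieties.

Section~\ref{sec:def} fixes notation, and Section~\ref{sec:graphs}
contains the combinatorics.  The two directions of Theorem~\ref{thm:main}
are proved in Sections~\ref{sec:suff} and~\ref{sec:nec}.
Sections~\ref{sec:rem} and~\ref{sec:q}, which the proof does not need,
contain remarks and questions.

\section{Definitions}\label{sec:def}

\subsection{Local complete intersections}

We use the following standard facts; see~\cite[Chapters 1 and 2]{BH}.
Being lci at a point does not depend on the smooth ambient variety, and it
is an open condition.  The conormal sheaf of an lci subscheme of a smooth
variety is locally free.  An lci scheme is Cohen--Macaulay, so it is
reduced as soon as it is generically reduced.

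\subsection{Graphs and patterns}

The {\bf dots} of $w\in S_n$ are the points $x=(i,w(i))$ in the cartesian
plane.  We call $\pos x=i$ the {\bf position} of $x$ and $\val x=w(i)$ its
{\bf value}.  The words left, right, above and below are meant strictly,
unless we add ``weakly.''  Dots listed from left to right {\bf form} the
pattern $v$ if their values are in the same relative order as the entries
of $v$.  If some dots form $v$, then $w$ {\bf contains} $v$; otherwise it
{\bf avoids} $v$.

A {\bf noninversion} is a pair of dots $(x,y)$ forming $12$.  It is
{\bf enclosed} if there are dots $a$ and $b$ such that $a,x,y,b$ form
$4231$.

For $0\le p,q\le n$, put
\[
P_q=\{x\mid \pos x\le q\},\qquad V_p=\{x\mid \val x\le p\}.
\]
Sets of dots of either kind are called {\bf initial}.  For $1\le j\le n$,
put
\[
\alpha(j)=\max_{i\le j}w(i),\qquad \beta(j)=\max_{i\le j}w^{-1}(i),\qquad
\mu(j)=\min\{\alpha\beta(j),\beta\alpha(j)\},
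\]
where juxtaposition is composition.  Thus $P_q\subseteq V_p$ means
$\alpha(q)\le p$, and $V_p\subseteq P_q$ means $\beta(p)\le q$.  The
functions $\alpha$ and $\beta$ weakly increase and satisfy
$\alpha(j),\beta(j)\ge j$.  Hence $\mu(j)\ge\alpha(j),\beta(j)$.

A pair $(p,q)$ with $1\le p,q<n$ divides the dots into four quadrants,
\[
\SW=P_q\cap V_p,\qquad \NW=P_q\setminus V_p,\qquad \SE=V_p\setminus P_q,
\]
and the remainder $\NE$.  Its {\bf rank} is $r=r(p,q)=\#\NW$, so that
\[
\#(P_q\cap V_p)=q-r,\qquad \#(P_q\cup V_p)=p+r.
\]
The pair is {\bf essential} if the dots of position $q$ and of value $p$
lie in $\SW$, while the dots of position $q+1$ and of value $p+1$ lie in
$\NE$.  (In~\cite{UW} this is the essential set box $(p+1,q)$.)  An
essential pair is {\bf mixed} if $\NW$ and $\SE$ are both nonempty.

Each pattern in~\eqref{eq:six} is an involution, so it is fixed by
reflection in the diagonal.  Rotation by $180^\circ$ permutes the six
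patterns.  Both symmetries take mixed pairs to mixed pairs.

\subsection{Schubert varieties and their equations}

Let $E_p=\langle e_1,\ldots,e_p\rangle\subseteq\kk^n$.  Then
\begin{equation}\label{eq:schubert}
X_w=\{F_\bullet\mid \dim(F_q\cap E_p)\ge\#(P_q\cap V_p)
\text{ for all }p,q\},
\end{equation}
and $\codim X_w$ is the number of noninversions of $w$.

Let $g=(g_{ij})$ be the generic lower unitriangular matrix, with entries in
$R=\kk[g_{ij}\mid i>j]$.  Taking $F_q$ to be the span of the first $q$
columns identifies $\operatorname{Spec}R$ with an open subset of $G/B$
whose origin is $E_\bullet$.  Let $I_w\subseteq R$ be the prime ideal of
$X_w$.  Let $M_{p,q}$ be the submatrix of $g$ in rows $p+1,\ldots,n$ and
columns $1,\ldots,q$, and let $I_{p,q}$ be generated by its minors of size
$r(p,q)+1$.  The next statement is~\cite[Prop.~3.3 and Lemma~3.10]{Ful};
for its form in this chart see~\cite[Section 3.2]{WYGov}.

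\begin{theorem}[Fulton]\label{thm:fulton}
The ideal $I_w$ is the sum of the ideals $I_{p,q}$ over the essential
pairs $(p,q)$.
\end{theorem}

Now let $h=g^{-1}$, which is also lower unitriangular over $R$, and put
\[
J_w=\langle g_{ij}\mid i>\alpha(j)\rangle+
\langle h_{ij}\mid i>\beta(j)\rangle .
\]
Every flag in $X_w$ satisfies $F_j\subseteq E_{\alpha(j)}$ and
$E_j\subseteq F_{\beta(j)}$, and column $j$ of $h$ expresses $e_j$ in terms
of the columns of $g$.  Therefore $J_w\subseteq I_w$.

\section{Graphs of lci permutations}\label{sec:graphs}

In this section $w$ avoids the patterns~\eqref{eq:six}.  We bound from below
the number of enclosed noninversions and the number of the others.  These
will account for the equations coming from mixed pairs and from $J_w$,
respectively.

\subsection{Mixed pairs}

The first paragraph of the next proof is essentially the argument of
Gasharov and Reiner for~\cite[Thm.~4.2]{GR}.

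\begin{lemma}\label{lem:rect}
Let $(p,q)$ be mixed, $a\in\NW$, and $b\in\SE$.  The open rectangle with
corners $a$ and $b$ contains exactly one dot $x$ of $\SW$ and exactly one
dot $y$ of $\NE$.
\end{lemma}

\begin{proof}
Let $x_1,x_2\in\SW$ be the dots of position $q$ and of value $p$, and let
$y_1,y_2\in\NE$ be those of position $q+1$ and of value $p+1$.  If the
rectangle misses $\SW$, then $x_1$ is below $b$ and $x_2$ is left of $a$.
If it misses $\NE$, then $y_1$ is above $a$ and $y_2$ is right of $b$.  So
if it misses both, then $x_2,a,x_1,y_1,b,y_2$ form $351624$.  If it misses
$\SW$ and contains $y\in\NE$, then $x_2,a,x_1,y,b$ form $35142$.  If it
misses $\NE$ and contains $x\in\SW$, then $a,x,y_1,b,y_2$ form $42513$.

Thus the rectangle contains some $x\in\SW$ and some $y\in\NE$.  Together
with $a,x,y,b$, a second dot of $\SW$ in it would give $53241$ or $52341$,
and a second dot of $\NE$ would give $52341$ or $52431$.
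\end{proof}

\begin{lemma}\label{lem:initial}
Let $(p,q)$ be mixed of rank $r$.  Then $P_q\cap V_p$ contains an initial
set of size $q-r-1$, and $P_q\cup V_p$ is contained in an initial set of
size $p+r+1$.
\end{lemma}

\begin{proof}
Take $a$ leftmost in $\NW$ and $b$ lowest in $\SE$, and let $x,y$ be as in
Lemma~\ref{lem:rect}.  Let $P$ be the set of dots left of $a$ and $V$ the
set of dots below $b$.  Both lie in $\SW$, by the choice of $a$ and $b$,
and so $\SW\setminus\{x\}=P\cup V$.  If there were $z\in P\setminus V$ and
$z'\in V\setminus P$, then $z,a,z',y,b$ would form $35142$.  Hence
$\SW\setminus\{x\}$ is one of the initial sets $P$ and $V$.  The second
assertion follows by rotation, which exchanges $\SW$ with $\NE$ and initial
sets with complements of initial sets.
\end{proof}

\begin{proposition}\label{prop:enclosed}
There are at least as many enclosed noninversions as mixed pairs.
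\end{proposition}

\begin{proof}
By Lemma~\ref{lem:rect}, each mixed pair has an enclosed noninversion
$(x,y)$ with $x\in\SW$ and $y\in\NE$.  Suppose that $(x,y)$, enclosed by
$a$ and $b$, serves both $(p,q)$ and $(p',q')$.  Then $a\in\NW$ and
$b\in\SE$ for both pairs.  If $q<q'$, let $y'$ and $x'$ be the dots of
positions $q+1$ and $q'$.  Both are right of $x$ and left of $y$.  Now
$y'\in\NE$ for $(p,q)$ and $x'\in\SW$ for $(p',q')$, so the uniqueness in
Lemma~\ref{lem:rect} puts $y'$ above $a$ and $x'$ below $b$.  Then
$x,y',x',y,b$ form $35142$.  Hence $q=q'$, and $p=p'$ by reflection.
\end{proof}

\begin{example}\label{ex:run}
Take $w=819372564$, the running example of~\cite{UW}.  Its mixed pairs are
$(3,4)$ and $(5,7)$.  For the first, shown in Figure~\ref{fig:run}, the dots
$a,x,y,b$ have values $8,3,7,2$, and the initial sets of
Lemma~\ref{lem:initial} are $V_1$ and $P_6$.\qed
\end{example}

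\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.5]
\fill[gray!20] (1,2) rectangle (6,8);
\draw (0,0) rectangle (10,10);
\draw[dashed] (4.5,0)--(4.5,10) (0,3.5)--(10,3.5);
\foreach \s/\t in {1/8,2/1,3/9,4/3,5/7,6/2,7/5,8/6,9/4}
  \fill (\s,\t) circle (5pt);
\node[above] at (1,8) {$a$};
\node[left] at (4,2.9) {$x$};
\node[right] at (5,7) {$y$};
\node[right] at (6,2) {$b$};
\end{tikzpicture}
\caption{The mixed pair $(3,4)$ of $w=819372564$.}\label{fig:run}
\end{figure}

\subsection{Noninversions that are not enclosed}

For a dot $x$, put
\[
\sigma(x)=\beta\alpha(\pos x),\qquad \tau(x)=\alpha\beta(\val x).
\]

\begin{lemma}\label{lem:nested}
The following hold.
\begin{enumerate}
\item For each dot $x$, one of $V_{\alpha(\pos x)}$ and $P_{\beta(\val x)}$
contains the other.
\item No dots $x,x'$ satisfy both $\sigma(x)<\sigma(x')$ and
$\tau(x)>\tau(x')$.
\end{enumerate}
\end{lemma}

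\begin{proof}
In each part we suppose otherwise and build a forbidden pattern, in which
the dot $z_i$ plays the role of the entry $i$.

(1) Let $z_2=x$.  Let $z_4$ be the highest dot weakly left of $x$, and $z_1$
the rightmost dot weakly below $x$.  The two sets consist of the dots weakly
below $z_4$ and of the dots weakly left of $z_1$.  Choose $z_3$ in the first
set only and $z_5$ in the second only.  Then $z_3$ is above $x$ by the choice
of $z_1$, and $z_5$ is right of $x$ by the choice of $z_4$.  So we have
\begin{align*}
&z_4\le z_2<z_5\le z_1<z_3 &&\text{in position},\\
&z_1\le z_2<z_3\le z_4<z_5 &&\text{in value}.
\end{align*}
Dots joined by $\le$ in one line are strictly separated in the other.  Hence
all the inequalities are strict, and the dots form $42513$.

(2) Let $z_3=x$ and $z_1=x'$.  Let $z_5$ be the highest dot weakly left of
$z_1$, and $z_4$ the rightmost dot weakly below $z_5$.  Let $z_2$ be the
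rightmost dot weakly below $z_3$, and $z_6$ the highest dot weakly left of
$z_2$.  Thus $\pos z_4=\sigma(z_1)$ and $\val z_6=\tau(z_3)$.

From $\sigma(z_3)<\sigma(z_1)$ we get
$\alpha(\pos z_3)<\alpha(\pos z_1)=\val z_5$, so $z_5$ is right of $z_3$.
We also get $\pos z_2=\beta(\val z_3)\le\sigma(z_3)<\pos z_4$.  So $z_4$ is
right of $z_2$, and therefore above $z_3$.  By reflection,
$\tau(z_1)<\tau(z_3)$ shows that $z_2$ is above $z_1$, and that $z_6$ is
above $z_5$ and right of $z_1$.  So we have
\begin{align*}
&z_3<z_5\le z_1<z_6\le z_2<z_4 &&\text{in position},\\
&z_1<z_2\le z_3<z_4\le z_5<z_6 &&\text{in value}.
\end{align*}
As before all the inequalities are strict, and the dots form $351624$.
\end{proof}

\begin{proposition}\label{prop:count}
The number of noninversions that are not enclosed is at least
\[
N(w)=\sum_{j=1}^n\bigl(n-\alpha(j)-\beta(j)+\mu(j)\bigr).
\]
\end{proposition}

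\begin{proof}
Fix a dot $x$ of position $q$ and value $p$, and write $V=V_{\alpha(q)}$ and
$P=P_{\beta(p)}$.  A dot $y$ lies outside $V$ exactly when $(x,y)$ is a
noninversion and no dot is left of $x$ and above $y$.  It lies outside $P$
exactly when $(x,y)$ is a noninversion and no dot is below $x$ and right of
$y$.  So the number of noninversions $(x,y)$ that are not enclosed is
\[
n-\#(V\cap P)=n-\alpha(q)-\beta(p)+\#(V\cup P).
\]
If $V\subseteq P$, then $\#P\ge\beta\alpha(q)=\sigma(x)$.  If
$P\subseteq V$, then $\#V\ge\alpha\beta(p)=\tau(x)$.  By
Lemma~\ref{lem:nested}(1), therefore,
$\#(V\cup P)\ge\min\{\sigma(x),\tau(x)\}$.

It remains to sum over $x$.  By Lemma~\ref{lem:nested}(2), the dots can be
listed so that $\sigma$ and $\tau$ both weakly increase.  As $\beta\alpha$
and $\alpha\beta$ weakly increase, the $j$-th dot of the list has
$\sigma=\beta\alpha(j)$ and $\tau=\alpha\beta(j)$.  Hence
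$\sum_x\min\{\sigma(x),\tau(x)\}=\sum_j\mu(j)$.
\end{proof}

\section{Sufficiency}\label{sec:suff}

The points where $X_w$ fails to be lci form a closed $B$-stable set, and
every nonempty such set contains $E_\bullet$.  It is therefore enough to
generate $I_w$ by $\codim X_w$ elements.  The two lemmas of this section
hold for every permutation $w$.

\subsection{The inclusions}

\begin{lemma}\label{lem:J}
The ideal $J_w$ is generated by the $N(w)$ elements
\begin{equation}\label{eq:gens}
g_{ij}\quad(\alpha(j)<i\le n),\qquad h_{ij}\quad(\beta(j)<i\le\mu(j)).
\end{equation}
\end{lemma}

\begin{proof}
Let $J'$ be the ideal they generate.  We show by induction on $i-j$ that
$h_{ij}\in J'$ whenever $i>\beta(j)$.  We may assume $i>\mu(j)$, and then
$g_{ij}\in J'$.  The identities $hg=gh=1$ give
\[
-h_{ij}=g_{ij}+\sum_{j<t<i}h_{it}g_{tj}=g_{ij}+\sum_{j<t<i}g_{it}h_{tj}.
\]
If $i>\beta\alpha(j)$, then each $t$ satisfies $t>\alpha(j)$ or
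$i>\beta(t)$, so every term of the first sum has a factor in $J'$.  If
$i>\alpha\beta(j)$, then each $t$ satisfies $t>\beta(j)$ or $i>\alpha(t)$,
and the same holds for the second sum.
\end{proof}

\subsection{The remaining rank conditions}

\begin{lemma}\label{lem:span}
Modulo $J_w$, the following hold.
\begin{enumerate}
\item If $P_q\cap V_p$ contains an initial set of size $k$, then every
column of $M_{p,q}$ is an $R$-linear combination of columns
$k+1,\ldots,q$.
\item If $P_q\cup V_p$ is contained in an initial set of size $l$, then
every row of $M_{p,q}$ is an $R$-linear combination of rows
$p+1,\ldots,l$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $j\le k$ and $i>p$.  If the set is $P_k$, then $\alpha(k)\le p$, so
$g_{ij}\equiv0$.  If it is $V_k$, then $\beta(k)\le q$, so
\[
0=(gh)_{ij}\equiv g_{ij}+\sum_{j<t\le q}g_{it}h_{tj}.
\]
Either way, column $j$ is a combination of later columns of $M_{p,q}$.

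(2) Let $i>l$ and $j\le q$.  If the set is $V_l$, then $\alpha(q)\le l$, so
$g_{ij}\equiv0$.  If it is $P_l$, then $\beta(p)\le l$, so
\[
0=(hg)_{ij}\equiv g_{ij}+\sum_{p<t<i}h_{it}g_{tj}.
\]
Either way, row $i$ is a combination of earlier rows of $M_{p,q}$.
\end{proof}

\begin{corollary}\label{cor:mixed}
For every $w$, we have $I_w=J_w+\sum I_{p,q}$, where the sum is over the
mixed pairs.
\end{corollary}

\begin{proof}
If an essential pair of rank $r$ is not mixed, then $P_q\cap V_p$ is itself
initial, of size $q-r$.  Modulo $J_w$ the columns of $M_{p,q}$ are then
combinations of $r$ of them, so $I_{p,q}\subseteq J_w$.  Now apply
Theorem~\ref{thm:fulton}.
\end{proof}

For a mixed pair of rank $r$, let $f_{p,q}$ be the minor of $g$ in rows
$p+1,\ldots,p+r+1$ and columns $q-r,\ldots,q$.

\begin{theorem}\label{thm:suff}
If $w$ avoids the patterns~\eqref{eq:six}, then $I_w$ is generated by the
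elements~\eqref{eq:gens} and the minors $f_{p,q}$ of the mixed pairs.  There
are $\codim X_w$ of these generators, so $X_w$ is lci.
\end{theorem}

\begin{proof}
Let $(p,q)$ be mixed.  By Lemmas~\ref{lem:initial} and~\ref{lem:span}, there
are matrices $A$ and $C$ over $R$ with $M_{p,q}\equiv AM'C$ modulo $J_w$,
where $M'$ is the square submatrix with determinant $f_{p,q}$.  Hence
$I_{p,q}\subseteq J_w+\langle f_{p,q}\rangle$.  By
Corollary~\ref{cor:mixed} and Lemma~\ref{lem:J}, the stated elements generate
$I_w$.  By Propositions~\ref{prop:enclosed} and~\ref{prop:count}, their
number is at most the number of noninversions, which is $\codim X_w$.  It
cannot be smaller, by Krull's height theorem.
\end{proof}

\begin{example}
For $w=819372564$, the values of $\alpha$, $\beta$ and $\mu$ are
$889999999$, $266999999$ and $899999999$.  The $16$ generators are
$g_{91}$ and $g_{92}$, the $h_{i1}$ with $3\le i\le8$, the $h_{i2}$ and
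$h_{i3}$ with $7\le i\le 9$, and the minors $f_{3,4}$ and $f_{5,7}$.\qed
\end{example}

\section{Necessity}\label{sec:nec}

We first show that the lci property is inherited by patterns, and then that
it fails for the six permutations~\eqref{eq:six}.

Let $\kk^*$ act on a smooth variety $Y$ that is covered by invariant affine
open sets, and let $Y_0$ be a connected component of the fixed locus.  Then
$Y_0$ is smooth, and $T_yY_0$ is the weight zero part of $T_yY$ for each
$y\in Y_0$~\cite{Iv}.  (In our application this is evident, since $G/B$ is
covered by affine spaces on which the diagonal matrices act linearly.)

\begin{lemma}\label{lem:fixed}
Let $X\subseteq Y$ be an invariant closed lci subvariety.  Suppose that the
scheme $Z=X\cap Y_0$ is irreducible and contains a smooth point of $X$.  Then
$Z$ is reduced and lci.
\end{lemma}

\begin{proof}
Let $\mathcal I$ be the ideal sheaf of $X$.  The equivariant vector bundle
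$\mathcal I/\mathcal I^2$ splits over $Z$ into its weight subbundles.  As $Z$
is connected, the weight zero part of the fiber
$\mathcal I_y/\mathfrak m_y\mathcal I_y$ has the same dimension $c$ at all
closed points $y\in Z$.

Given $y$, lift a basis of weight vectors of this fiber to weight vectors
$f_1,\ldots,f_m$ in the ideal of $X$ on an invariant affine neighborhood,
with $f_1,\ldots,f_c$ of weight zero.  By Nakayama's lemma,
$f_1,\ldots,f_m$ generate $\mathcal I$ near $y$.  A function of nonzero
weight vanishes on $Y_0$.  So, near $y$, the scheme $Z$ is cut out in $Y_0$
by $f_1,\ldots,f_c$.

Now take $y$ smooth on $X$.  Then $df_1,\ldots,df_m$ are independent on
$T_yY$.  The first $c$ of them vanish on the nonzero weight spaces, so they
remain independent on $T_yY_0$.  Hence $Z$ is smooth of codimension $c$ in
$Y_0$ at this point.  Being irreducible, $Z$ is generically reduced and has
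codimension $c$ everywhere.  By the previous paragraph it is lci, and
therefore it is reduced.
\end{proof}

\begin{proposition}\label{prop:hered}
If $X_w$ is lci and $w$ contains $v$, then $X_v$ is lci.
\end{proposition}

\begin{proof}
We may assume that $v$ is obtained by deleting a single dot $(i,w(i))$.  Let
$\kk^*$ act on $Y=G/B$ by scaling $e_{w(i)}$ and fixing the span $H$ of the
other basis vectors.  This action preserves $X_w$.  A flag is fixed exactly
when each of its members lies in $H$ or contains $e_{w(i)}$.  The fixed flags
in which $e_{w(i)}$ first appears in $F_i$ form a component $Y_0$, and
intersecting with $H$ identifies $Y_0$ with the flag variety of $H$.

For $F_\bullet\in Y_0$, intersecting with $H$ lowers $\dim(F_q\cap E_p)$ by
one if $q\ge i$ and $p\ge w(i)$, and does not change it otherwise.  Deleting
the dot has the same effect on $\#(P_q\cap V_p)$.  By~\eqref{eq:schubert},
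the underlying set of $X_w\cap Y_0$ is thus $X_v$, which is irreducible.  It
contains the coordinate flag $wB$, which lies in the open $B$-orbit of $X_w$
and so is a smooth point of $X_w$.  Lemma~\ref{lem:fixed} now applies.
\end{proof}

\begin{proposition}\label{prop:six}
If $w$ is one of the permutations~\eqref{eq:six}, then $X_w$ is not lci.
\end{proposition}

\begin{proof}
Here $\alpha=\beta$, since $w$ is an involution.  So $J_w$ is generated by
the $g_{ij}$ and $h_{ij}$ with indices in $D=\{ij\mid i>\alpha(j)\}$.  The
following data are read off from the definitions.
\[
\begin{array}{c|c|c|c}
w&\text{mixed pairs}&D&c=\codim X_w-\#D\\ \hline
53241&(3,3)&\emptyset&2\\
52431&(2,2)&\emptyset&2\\
52341&(2,2),\ (3,3)&\emptyset&3\\
35142&(3,3)&41,\ 51&4-2=2\\
42513&(2,2)&51,\ 52&4-2=2\\
351624&(3,3)&41,\ 51,\ 61,\ 62,\ 63&8-5=3
\end{array}
\]
Each mixed pair has $p=q$ and rank $1$, so $I_{p,q}$ is generated by the
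$2\times2$ minors of a matrix of distinct variables.

Set to zero the variables $g_{ij}$ with $ij\in D$.  Then $I_w$ becomes an
ideal $I$ of codimension $c$ in the remaining variables, defining the same
variety.  Let $\mathfrak m$ be the ideal of the origin.  We have
\[
h_{ij}=-g_{ij}+\sum_{j<t<i}g_{it}g_{tj}+(\text{terms of degree}\ge3),
\]
so $I\subseteq\mathfrak m^2$ by Corollary~\ref{cor:mixed}.  If $I$ had $c$
generators at the origin, the quadratic parts of its elements would therefore
span a space of dimension at most $c$.

For the first three permutations, the minors supply $3$, $3$ and $5$ distinct
quadrics.  For $35142$, a minor and the entries $h_{41},h_{51}$ supply
\[
g_{42}g_{53}-g_{43}g_{52},\qquad g_{42}g_{21}+g_{43}g_{31},\qquad
g_{52}g_{21}+g_{53}g_{31}.
\]
For $351624$ we have these three again, and $h_{62},h_{63}$ supply
\[
g_{64}g_{42}+g_{65}g_{52},\qquad g_{64}g_{43}+g_{65}g_{53}.
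\]
For $42513$, a minor and the entries $h_{51},h_{52}$ supply
\[
g_{31}g_{42}-g_{32}g_{41},\qquad g_{53}g_{31}+g_{54}g_{41},\qquad
g_{53}g_{32}+g_{54}g_{42}.
\]
In each case there are more than $c$ quadrics, and they are linearly
independent because no two share a monomial.
\end{proof}

By Propositions~\ref{prop:hered} and~\ref{prop:six}, $X_w$ is not lci when
$w$ contains one of the patterns~\eqref{eq:six}.  With
Theorem~\ref{thm:suff}, this proves Theorem~\ref{thm:main}.

\section{Remarks and applications}\label{sec:rem}

\subsection{Other base rings}

Nothing above depends on the characteristic.  The lci property is unaffected
by extension of the ground field, and a flat scheme of finite type over
$\mathbb Z$ is lci exactly when all its fibers are.  So
Theorem~\ref{thm:main} holds over every field and over $\mathbb Z$, as is
also noted in~\cite{UW}.

\subsection{Fixed loci in general}

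The smooth point in Lemma~\ref{lem:fixed} is needed.  For nonzero polynomials
$f_1,\ldots,f_m$ in variables $x$, the equations $s_it_i=f_i(x)$ define a
complete intersection.  It is a variety, being flat over the affine space of
the $x$ with integral generic fiber.  Give $x$, $s_i$ and $t_i$ the weights
$0$, $1$ and $-1$.  The fixed locus is then the zero set of
$f_1,\ldots,f_m$, which need not be lci.

\subsection{Excess generators}

Let $\varepsilon(w)$ be the least number of generators of $I_w$, minus
$\codim X_w$.  \'Ulfarsson and Woo ask in~\cite[Section 7]{UW} whether the
condition $\varepsilon(w)\le k$ is described by ordinary pattern avoidance.
It is.

\begin{proposition}\label{prop:excess}
If $w$ contains $v$, then $\varepsilon(v)\le\varepsilon(w)$.
\end{proposition}

\begin{proof}
The ideal $I_w$ is homogeneous for the positive grading $\deg g_{ij}=i-j$, so
$\varepsilon$ can be computed in the local ring at the origin.  The
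$B$-translates of our chart cover $G/B$, so $X_w$ is locally cut out by
$\codim X_w+\varepsilon(w)$ equations everywhere.

Delete one dot as in Proposition~\ref{prop:hered}, and let $Z=X_w\cap Y_0$.
By Theorem~\ref{thm:fulton}, the rank conditions on the bundle maps
$F_q\to\kk^n/E_p$ define $X_w$ as a scheme.  Over $Y_0$, each of these maps
is the direct sum of the corresponding map for $H$ and a map of constant
rank.  That rank is $1$ if the deleted dot is in $\NW$ and $0$ otherwise.
Hence $Z=X_v$ as schemes.

The restriction to $Z$ of the conormal sheaf of $X_w$ is the direct sum of
its weight zero part $\mathcal N_0$ and its nonzero weight part
$\mathcal N_1$.  At points of $Z$ that are smooth on $X_w$, the proof of
Lemma~\ref{lem:fixed} shows that their fibers have dimensions $\codim X_v$
and $\codim X_w-\codim X_v$.  These points are dense in $Z$, so by
semicontinuity no fiber of $\mathcal N_1$ is smaller.  Every fiber of
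$\mathcal N_0$ therefore has dimension at most $\codim X_v+\varepsilon(w)$.
As in that proof, this many equations cut out $Z$ locally in $Y_0$.
\end{proof}

\section{Questions}\label{sec:q}

Proposition~\ref{prop:excess} leaves open the last part of the question
from~\cite{UW}.

\begin{problem}
For fixed $k\ge1$, do finitely many patterns suffice to describe the
permutations with $\varepsilon(w)\le k$?
\end{problem}

Lemma~\ref{lem:fixed} is available for the flag variety of any reductive
group, but our proof that $X_w\cap Y_0$ is irreducible is particular to
$\mathrm{GL}_n$.

\begin{problem}
In other Lie types, does the pattern map of~\cite{BB} always preserve the lci
property?
\end{problem}

\end{document}
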